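\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ls}{L^2_{\sigma,\mathrm{loc}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
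\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Scaling invariant solutions to the Navier-Stokes equations in cones and other rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct forward self-similar and discretely self-similar solutions, with or without rotational correction, to the three dimensional Navier-Stokes equations in every inner uniform domain that has the relevant symmetry. This covers all Lipschitz cones. The data may be large and need only be locally square integrable. We also show that the hypothesis on the domain cannot be dropped, even for small smooth data in a cone.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^3$ be a domain, that is, a connected open set. We consider the Navier-Stokes equations with the no-slip condition,
\begin{equation}\label{NS}
\begin{gathered}
\pd_tv-\Delta v+v\cdot\nb v+\nb\pi=0,\qquad \div v=0\qquad\text{in }\Om\times(0,\infty),\\
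v|_{\pd\Om}=0,\qquad v|_{t=0}=v_0 .
\end{gathered}
\end{equation}
A \emph{similarity} is a matrix $g=\la Q$ with $\la>0$ and $Q\in O(3)$, and we write $|g|=\la$. If $g\Om=\Om$, then
\[
S_gv(x,t)=g^Tv(gx,|g|^2t),\qquad S_gv_0(x)=g^Tv_0(gx)
\]
is a symmetry of \eqref{NS}. By a \emph{scaling group} we mean a closed subgroup $G$ of the group of similarities that is not contained in $O(3)$. A domain, respectively a field, is \emph{$G$-invariant} if $g\Om=\Om$, respectively $S_gv=v$, for all $g\in G$.

Let $R(s)$ be the rotation by the angle $s$ about the $x_3$-axis. Fields invariant under
\[
G=\{\la R(2\alpha\log\la):\la>0\}\qquad\text{or}\qquad G=\{(\la R(\phi))^k:k\in\ZZ\}
\]
are called \emph{rotated self-similar} (RSS) with angular speed $\alpha$, or \emph{rotated discretely self-similar} (RDSS) with factor $\la>1$ and phase $\phi$. For $\alpha=0$ and $\phi=0$ these are the \emph{self-similar} (SS) and \emph{discretely self-similar} (DSS) fields. Invariant domains need not be cones. A horn winding along a logarithmic spiral is invariant under a group of the first type, and the complement of a geometric sequence of disjoint closed balls under a group of the second type.

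Large SS solutions in $\R^3$ were first obtained by Jia and \v Sver\'ak \cite{JS}, and large DSS solutions by Tsai \cite{Tsai} and by Bradshaw and Tsai \cite{BT1}. Korobkov and Tsai \cite{KT} treated SS data of class $C^1$ in the half space. They pointed out that their method would work in a circular cone given certain estimates for the Stokes flow, which they could verify only in $\R^3_+$ and $\R^3$. Our starting point is the theorem of Bradshaw and Tsai \cite{BT2}, which gives RSS and RDSS solutions in $\R^3$ and $\R^3_+$ for data in weak $L^3$.

For SS and DSS solutions the class of data has since been enlarged to $L^2_\loc$. In $\R^3$ this is due to Lemari\'e-Rieusset \cite{LR} in the SS case and to Chae and Wolf \cite{CW} in the DSS case, with further constructions in \cite{BT4,FL}. In $\R^3_+$ it is due to Bradshaw, Kukavica and O\.za\'nski \cite{BKO}. Besov data in $\R^3$ are treated in \cite{BT3,AB}, and recent extensions to the plane and to coupled systems are given in \cite{GLX,LT}. These results are set in the whole or half space, where explicit kernels are available. We know of no large data result in any other three dimensional domain.

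Our aim is to obtain the $L^2_\loc$ theorem for every scaling group under a weak metric condition on $\Om$, and to decide whether any condition is needed. Let $d(x)=\dist(x,\R^3\setminus\Om)$, with $d=\infty$ if $\Om=\R^3$. Let $d_\Om(x,y)$ be the infimum of the lengths of curves joining $x$ and $y$ in $\Om$.

\begin{definition}[Inner uniform domains]\label{def:iu}
A domain $\Om$ is \emph{inner uniform} if there is $A\ge1$ such that any $x,y\in\Om$ are joined by a curve $\gamma:[0,\ell]\to\Om$, parametrized by arclength, with
\[
\ell\le A\,d_\Om(x,y),\qquad d(\gamma(s))\ge A^{-1}\min(s,\ell-s).
\]
\end{definition}

Vector fields on $\Om$ are always extended by zero to $\R^3$. Let $H^1_b(\Om)$ consist of the functions in $H^1(\Om)$ that vanish outside a bounded set, and put
\[
\Ls(\Om)=\Big\{u\in L^2_\loc(\overline\Om):\ \int_\Om u\cdot\nb q\,dx=0\ \text{ for all }q\in H^1_b(\Om)\Big\}.
\]
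This is the weak form of the conditions $\div u=0$ and $u\cdot\nu|_{\pd\Om}=0$.

\begin{definition}[Weak solutions to \eqref{NS}]\label{def:weak}
A divergence free field $v$ on $\Om\times[0,\infty)$ is a \emph{weak solution} with data $v_0$ if the following hold.
\begin{itemize}
\item For all $\varphi\in C_0^\infty(\R^3)$ and $T>0$, the field $\varphi v$ belongs to $L^2(0,T;H^1_0(\Om))$ and is weakly continuous from $[0,T]$ to $L^2(\Om)$, and $\norm{\varphi(v(t)-v_0)}_{L^2}\to0$ as $t\to0^+$.
\item For all $t>0$ and all divergence free $\xi\in H^1_0(\Om)$ with bounded support,
\begin{equation}\label{weak}
(v(t)-v_0,\xi)+\int_0^t\big[(\nb v,\nb\xi)+(v\cdot\nb v,\xi)\big]\,ds=0 .
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a scaling group and $\Om$ a $G$-invariant inner uniform domain. For every $G$-invariant $v_0\in\Ls(\Om)$ there is a $G$-invariant weak solution with data $v_0$. It satisfies the local energy inequality \eqref{LEI} up to the boundary.

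In particular, in such domains RSS data give RSS solutions with the same angular speed, and RDSS data give RDSS solutions with the same factor and phase.
\end{theorem}

Finite energy weak solutions exist in every domain, so one might expect the geometric hypothesis to be removable. It is not.

\begin{theorem}\label{counter}
There are a connected open cone $\Om$ and an SS field $v_0\in\Ls(\Om)\cap C^\infty(\R^3\setminus\{0\})$, with $\sup|x||v_0(x)|$ as small as we wish, such that no weak solution with data $v_0$ is invariant under a scaling group.
\end{theorem}

\emph{Comments on Theorem \ref{main}}
\begin{itemize}
\item An invariant domain whose boundary is locally Lipschitz away from the origin is inner uniform, see Remark \ref{rem:lip}. So the theorem covers the circular cones left open in \cite{KT}, as well as wedges, Lipschitz polyhedral cones and spiral horns. Inner uniform domains may also have slits or fractal boundaries \cite{GSC}.
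\item The class of data is the largest possible for Definition \ref{def:weak}. Indeed, a weak solution lies in $\Ls$ for almost every $t$, and hence by weak continuity for every $t\ge0$.
\item The pressure term in \eqref{LEI} is a Stieltjes integral in time. We do not prove $\pi\in L^{3/2}_\loc$, as is done for $\R^3$ in \cite{BT4}. Nor do we assert that $v$ differs from the Stokes flow by a field of finite energy, as in \cite{BT2} for weak $L^3$ data. The Besov classes of \cite{BT3,AB} are not contained in $L^2_\loc$ and are not covered.
\end{itemize}

The outer scheme of the proof comes from earlier work. Approximate solutions are found as in \cite{BT1,BT2}, by subtracting a cut-off profile and finding a fixed point of the period map. A local energy estimate is then closed by the observation of Chae and Wolf \cite{CW} that scaling turns large distances into early times. As in \cite{FL}, we express this with a weight.

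The new part is the estimate of the work done by the pressure. In a rough domain one has direct control only of the time primitive $\Pi$ of $\pi$ (compare \cite{Wolf}). We therefore treat $\int(d\Pi,v\cdot\nb\varphi)$ in the manner of Young's integral \cite{Young}. Its Riemann sums converge because $v$ has, roughly, half a time derivative in $L^{4/3}$ and slightly more than half in a negative Sobolev norm. We prove this by testing the equation with a Helmholtz projection whose flux near the wall has been rerouted through the interior. The only boundary regularity theory used is H\"older continuity for the scalar Neumann problem.

\medskip\noindent\emph{Notation.}\quad
We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\norm\cdot_p$ for the norm of $L^p(\R^3)$, $B_R=B(0,R)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Set
\[
B^\Om(x,r)=\{y\in\Om:d_\Om(x,y)<r\},\qquad \Om_\de=\{x\in\Om:d(x)<\de\}.
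\]
Let $X=\{u\in H^1_0(\Om):\div u=0\}$, and let $H$ be its closure in $L^2$. We fix a radial mollifier $\rho_\de=\de^{-3}\rho(\cdot/\de)\ge0$ supported in $B_\de$. For $I=[s,t]$ we put $[v]_I=v(t)-v(s)$ and $v_I=|I|^{-1}\int_Iv$, and $\cP_j(I)$ is the partition of $I$ into $2^j$ equal intervals. In Sections \ref{sec:aux}--\ref{sec:proof} we fix $g\in G$ with $\la=|g|>1$ and write $S=S_g$.

\medskip\noindent\emph{Organization.}\quad
Section \ref{sec:aux} solves a mollified problem for smooth data. Section \ref{sec:sol} concerns solenoidal fields and the Helmholtz projection. The local energy estimate is proved in Section \ref{sec:energy} and Theorem \ref{main} in Section \ref{sec:proof}. The Appendix contains the proof of Theorem \ref{counter}.

\section{An auxiliary problem with smooth data}\label{sec:aux}

In this section $\Om$ is any $G$-invariant domain. The group $G_0=G\cap O(3)$ is compact and normal in $G$, and we set $G_g=\bigcup_{k\in\ZZ}g^kG_0$. For $0<\e\le1$ let $J_\e v(t)=\rho_{\e\sqrt t}*v(t)$. This operator commutes with $S_h$ for every similarity $h$. We look for a divergence free $v$ such that, for almost every $t>0$,
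\begin{equation}\label{aux}
(\pd_tv,\xi)+(\nb v,\nb\xi)+(J_\e v\cdot\nb v,\xi)=0\qquad\text{for all }\xi\in X.
\end{equation}
Since $\Om$ need not be a cone, we do not pass to similarity variables.

\begin{theorem}[Invariant solutions to \eqref{aux}]\label{thm:aux}
Let $a\in C_0^\infty(\Om\setminus\{0\})$ be divergence free and $G_0$-invariant, and let $v_0=\sum_{k\in\ZZ}S^ka$. Then \eqref{aux} has a $G_g$-invariant solution with $v(0)=v_0$ and
\[
v-v_0\in C([0,\infty);L^2),\qquad \pd_tv\in L^2_\loc((0,\infty);L^2),\qquad \varphi v\in L^2(0,T;H^1_0(\Om))
\]
for all $\varphi\in C_0^\infty(\R^3)$ and $T>0$.
\end{theorem}

\begin{proof}
Take $\zeta\in C_0^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For $\tau>0$ put
\[
W(t)=\sum_{k\in\ZZ}\zeta(\la^{2k}t/\tau)\,S^ka .
\]
This field is divergence free and $G_g$-invariant. Since $\norm{\nb^jS^ka}_p=\la^{k(1+j-3/p)}\norm{\nb^ja}_p$, we have $W-v_0\in C([0,\infty);L^2)$ and $\norm{\nb W(t)}_\infty\le C_a\tau/t$. Fix $\tau$ so that $C_a\tau\le1/8$. For $1\le t\le\la^2$, $W$ is bounded in $L^\infty$, and $\nb W$, $\Delta W$, $\pd_tW$ are bounded in $L^2$. Hence $\mathcal R=\pd_tW-\Delta W+J_\e W\cdot\nb W$ is bounded in $L^2$ for these $t$.

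The equation for $u=v-W$ is
\begin{equation}\label{u.eq}
\pd_tu-\Delta u+J_\e(W+u)\cdot\nb u+J_\e u\cdot\nb W=-\mathcal R\qquad\text{in }X^* ,
\end{equation}
and its energy inequality is
\begin{equation}\label{u.en}
\frac12\frac d{dt}\norm u_2^2+\norm{\nb u}_2^2\le\frac1{8t}\norm u_2^2+\norm{\mathcal R}_2\norm u_2 .
\end{equation}
Given $u(1)\in H$, the Galerkin method yields a solution in $C([1,\la^2];H)\cap L^2(1,\la^2;X)$. It is unique: $J_\e$ maps $L^2$ to $L^\infty$, so the difference $w$ of two solutions satisfies $\frac d{dt}\norm w_2^2\le C(1+\norm{\nb u}_2)\norm w_2^2$. In particular $G_0$-invariance is preserved.

By \eqref{u.en}, $\norm{u(\la^2)}_2\le\la^{1/4}\norm{u(1)}_2+C$. Thus the map $\Psi:u(1)\mapsto S(u(\la^2))$ satisfies
\[
\norm{\Psi(u(1))}_2\le\la^{-1/4}\norm{u(1)}_2+C,
\]
and it preserves a large closed ball in the $G_0$-invariant subspace of $H$. It is weakly continuous on this ball. Indeed, if $u_n(1)\rightharpoonup u(1)$, then $u_n$ is bounded in $L^\infty H\cap L^2X$ and $\pd_tu_n$ in $L^2X^*$. A subsequence converges weakly in $L^2X$, and weakly in $H$ at each time. Then $J_\e u_n$ converges pointwise and boundedly, so the limit solves \eqref{u.eq} and equals $u$.

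By the Schauder-Tychonoff theorem $\Psi$ has a fixed point. The corresponding $u$ extends by the rule $Su=u$ to a solution in $C((0,\infty);H)$. Scaling gives $\norm{u(t)}_2\le Ct^{1/4}$ and $\int_0^T\norm{\nb(W+u)}_2^2\,dt\le CT^{1/2}$. Finally, $u$ solves the Stokes system with a force in $L^2_\loc((0,\infty);L^2)$, and $u(t)\in X$ for almost every $t$. The Stokes operator is self-adjoint on $H$ with form domain $X$, so $\pd_tu\in L^2_\loc((0,\infty);H)$.
\end{proof}

\section{Solenoidal fields in inner uniform domains}\label{sec:sol}

From here through Section \ref{sec:proof}, $\Om$ is inner uniform. Constants depend only on $\Om$, $g$ and fixed cut-off functions. Since $\Om$ is unbounded, each $x\in\Om$ is the starting point of arbitrarily long curves $\gamma_x$, parametrized by arclength, with
\begin{equation}\label{carrot}
d(\gamma_x(s))\ge s/A .
\end{equation}
Hence $|B^\Om(x,r)|\ge cr^3$. By comparing volumes, any set $\Om\cap B(y,r)$ is covered by at most $C$ balls $B^\Om(x,r)$ centered in it. In particular, bounded subsets of $\Om$ are bounded for $d_\Om$.

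\begin{remark}\label{rem:lip}
Let $\Om=g\Om\ne\R^3$ be a domain with locally Lipschitz boundary away from $0$. We check that it is inner uniform. Bounded Lipschitz domains satisfy Definition \ref{def:iu}, even with $|x-y|$ in place of $d_\Om(x,y)$. By compactness of $\overline\Om\cap\{1\le|x|\le\la\}$ and scaling, the required curves exist when $|x-y|\le c|y|$. For the same reason, each $x\in\Om$ with $\la^j\le|x|<\la^{j+1}$ is joined to $g^jx_*$ by a curve of length at most $C\la^j$ satisfying \eqref{carrot}, where $x_*\in\Om$ is fixed. If $|x|\le|y|$, $\la^k\le|y|<\la^{k+1}$ and $|x-y|>c|y|$, use the path $x\to g^jx_*\to g^{j+1}x_*\to\dots\to g^kx_*\to y$, whose middle pieces are images of one curve from $x_*$ to $gx_*$.
\end{remark}

We use two published results. A bounded domain $D$ is a \emph{John domain} if each of its points is joined to a fixed center by a curve with $\dist(\gamma(s),\pd D)\ge cs$, where $s$ is arclength. By Acosta, Dur\'an and Muschietti \cite{ADM}, such a domain has a \emph{Bogovskii operator}: a linear map $\cB$ with $\div\cB f=f$, bounded from $\{f\in L^p(D):\int f=0\}$ to $W^{1,p}_0(D)$ for every $1<p<\infty$.

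\begin{lemma}\label{lem:john}
For every compact $\mathcal K\subset\R^3$ there is a bounded John domain $D$ with $\Om\cap\mathcal K\subset D\subset\Om$. If $0\notin\mathcal K$, we can take $0\notin\overline D$.
\end{lemma}

\begin{proof}
Fix $s_0>0$, with $3s_0<\dist(0,\mathcal K)$ if $0\notin\mathcal K$. The points $\gamma_x(s_0)$, $x\in\Om\cap\mathcal K$, lie in a compact subset of a smooth bounded domain $D_0\subset\Om$, and in the second case we can take $0\notin\overline{D_0}$. Let $r_x(s)=\min(d(\gamma_x(s)),s_0)$. Let $D$ be the union of $D_0$ and all the balls $B(\gamma_x(s),r_x(s))$ with $0\le s\le s_0$. From a point of such a ball, move straight to its center, then along $\gamma_x$, and then inside $D_0$. On reaching $\gamma_x(s')$ the length traveled is at most $r_x(s')+2s'\le(1+2A)r_x(s')$. So $D$ is a John domain.
\end{proof}

Let $\cB_1$ and $\cB_2$ be the Bogovskii operators so obtained for $\mathcal K=\overline{B_2}\setminus B_1$ and $\mathcal K=\overline{B_2}$. Fix $R_0\ge2$ such that both domains lie in $B_{R_0}$. Fix $0\le\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_1$, and define
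\[
\cT u=\eta u-\cB_1(u\cdot\nb\eta),\qquad \cT_k=S^{-k}\cT S^k .
\]
These operators map $\Ls$ to $\Ls\cap L^2$, and $\cT u=u$ near $0$. With $R=\la^k$ we have $\cT_ku=\eta(g^{-k}x)u-z_k$, where $z_k\in H^1_0(\Om)$ is supported in $\{cR\le|x|\le R_0R\}$ and
\begin{equation}\label{zk}
\norm{z_k}_2+R\norm{\nb z_k}_2\le C\norm u_{L^2(B_{2R}\setminus B_R)} .
\end{equation}

The second result is due to Gyrya and Saloff-Coste \cite[Chapter 2 and Theorem 3.10]{GSC}. In an unbounded inner uniform domain the balls $U=B^\Om(x,r)$ satisfy the Poincar\'e inequality $\inf_c\norm{h-c}_{L^2(U)}\le Cr\norm{\nb h}_{L^2(U)}$, and the Neumann Laplacian satisfies the scale invariant Harnack inequality. As a consequence there is $\beta_0\in(0,1)$ with the following property. If $h\in H^1(U)$ and $(\nb h,\nb q)=0$ for all $q\in H^1(\Om)$ vanishing outside $U$, then
\begin{equation}\label{holder}
\operatorname*{osc}_{B^\Om(x,r')}h\le C(r'/r)^{\beta_0}r^{-3/2}\norm h_{L^2(U)},\qquad r'\le r/2 .
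\end{equation}

Let $Y$ be the closure of $\nb H^1_b(\Om)$ in $L^2(\Om)$. Let $Y(U)$ be the closure of the gradients of those functions in $H^1_b(\Om)$ that vanish outside $U$. By the Poincar\'e inequality, each $\Gamma\in Y$ is on $U$ the gradient of a function in $H^1(U)$. Combining \eqref{holder} with the Caccioppoli and Poincar\'e inequalities gives, for $0<r'\le r$,
\begin{equation}\label{decay}
\norm\Gamma_{L^2(B^\Om(x,r'))}\le C(r'/r)^{1/2+\beta_0}\norm\Gamma_{L^2(U)}\qquad\text{if }\Gamma\in Y,\ \Gamma\perp Y(U).
\end{equation}

Fix $0<\beta<\min(\beta_0,1/4)$ and put
\[
\om(x)=\langle x\rangle^{1+\beta/2},\qquad \norm u_\pm^2=\int_{\R^3}|u|^2\om^{\pm1}dx,\qquad \norm u_{1,-}^2=\norm u_-^2+\norm{\nb u}_-^2 .
\]
By \eqref{zk}, $\cT_ku\to u$ as $k\to\infty$ in whichever of the norms $\norm\cdot_\pm$ is finite for $u\in\Ls$.

\medskip
We next set up a system of paths near the boundary. Let $0<\de\le1$ and $\ka=1/(4A)$. Let $\{x_i\}$ be a maximal $\de/2$-separated subset of $\{d\ge\de\}$. By \eqref{carrot}, each point of $\Om$ is within $d_\Om$-distance $2A\de$ of some $x_i$. Define
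\[
\chi=\chi_\de=\min\big(1,(d/\de-1)_+\big),\qquad
\psi_i=(1-\chi)\frac{(3A\de-d_\Om(\cdot,x_i))_+}{\sum_j(3A\de-d_\Om(\cdot,x_j))_+}.
\]
The $\psi_i$ are locally Lipschitz in $\Om$ and vanish outside $\Om_{2\de}\cap B^\Om(x_i,3A\de)$. They have bounded overlap, and $|\nb\psi_i|\le C/\de$.

For $x\in\Om$ let $x_{j(x)}$ be the first net point minimizing $d_\Om(x,x_j)$. Put $\hat x=x$ if $d(x)\ge\de$, and $\hat x=x_{j(x)}$ otherwise. Then
\begin{equation}\label{pou}
\chi+\sum_i\psi_i=1\ \text{ in }\Om,\qquad \nb\chi(x)=0\ \text{ if }\hat x\ne x .
\end{equation}
When $\psi_i(x)\neq0$, let $\gamma_{i,x}$ be the segment from $\hat x$ to $x_{j(x)}$, followed by a curve from $x_{j(x)}$ to $x_i$ as in Definition \ref{def:iu}, chosen once for each pair of net points. This path has length at most $C\de$. On it $d\ge2\ka\de$, because $\max(\de-s,s/A)\ge\de/(2A)$ for all $s\geq0$. Hence there is $K=K(A)\ge 2A+1$ such that the $\ka\de$-neighborhood of $\gamma_{i,x}$ lies in
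\begin{equation}\label{nbhd}
B(x,K\de)\cap(\Om_{K\de}\setminus\Om_{\ka\de}).
\end{equation}
If $\Om=\R^3$, then $\chi=1$ and all $\psi_i$ vanish. Finally, set
\[
M_\de(F)=\norm{1_{\Om_{2\de}}F}_++\sup_{|y|\le\de}\norm{F(\cdot+y)-F}_+ .
\]

\begin{lemma}[Solenoidal smoothing]\label{lem:smooth}
Let $F\in\Ls$ with $\norm F_+<\infty$, and let $0<\de\le1$. There is a divergence free $F^\de\in C^\infty(\R^3)$, vanishing where $d<\ka\de$, such that
\begin{gather}
|F^\de(x)|\le C\de^{-3}\int_{B(x,K\de)}|F|\,dy,\label{s1}\\
\norm{F-F^\de}_++\de\norm{\nb F^\de}_+\le CM_\de(F),\label{s2}\\
|(F-F^\de,u)|\le C\de M_\de(F)\norm{\nb u}_-\qquad\text{whenever }\norm u_{1,-}<\infty .\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Define a vector measure $\mu$ by
\[
\langle\mu,u\rangle=\int_\Om F(x)\cdot\Big[-(1-\chi(x))u(x)+\sum_i\nb\psi_i(x)\int_{\gamma_{i,x}}u\cdot dl\Big]dx .
\]
The measure $F+\mu$ is supported in $\{d\ge2\ka\de\}$. For $\varphi\in C_0^\infty(\R^3)$, the line integral of $\nb\varphi$ along $\gamma_{i,x}$ is $\varphi(x_i)-\varphi(\hat x)$. By \eqref{pou} and the definition of $\Ls$,
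\[
\langle F+\mu,\nb\varphi\rangle=\int_\Om F\cdot\nb\Big(\chi\varphi+\sum_i\varphi(x_i)\psi_i\Big)dx=0 .
\]
So $F^\de=\rho_{\ka\de}*(F+\mu)$ is divergence free and has the stated support. Since $|\nb\psi_i|$ times the length of $\gamma_{i,x}$ is bounded, the field $\bar\mu=\rho_{\ka\de}*\mu$ satisfies
\[
|\bar\mu(x)|+\de|\nb\bar\mu(x)|\le C\de^{-3}\int_{B(x,K\de)\cap\Om_{2\de}}|F|\,dy .
\]
Together with the usual estimates for $\rho_{\ka\de}*F$, this gives \eqref{s1} and \eqref{s2}.

For \eqref{s3} we may assume $u\in C_0^\infty(\R^3)$, by density. As $\rho$ is even,
\[
(F-\rho_{\ka\de}*F,u)=\frac12\int\rho_{\ka\de}(y)\big(F(\cdot+y)-F,\ u(\cdot+y)-u\big)\,dy,
\]
which has the required bound. It remains to estimate $(\bar\mu,u)=\langle\mu,\bar u\rangle$, where $\bar u=\rho_{\ka\de}*u$. Let $\Lambda(x)=\sup_{B(x,K\de)}|\nb\bar u|$, so that $\norm\Lambda_-\le C\norm{\nb u}_-$. If $\psi_i(x)\ne0$, then $\bar u(x)=\bar u(x_i)+O(\de\Lambda)$ and
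\[
\int_{\gamma_{i,x}}\bar u\cdot dl=\bar u(x_i)\cdot(x_i-x)+\bar u(x)\cdot(x-\hat x)+O(\de^2\Lambda).
\]
The middle term does not depend on $i$, so by \eqref{pou} it contributes nothing to $\langle\mu,\bar u\rangle$. The bracket in the definition of $\langle\mu,\bar u\rangle$ therefore equals
\[
\nb\Big(\sum_i\psi_i(x)\,\bar u(x_i)\cdot(x_i-x)\Big)+O(\de\Lambda)1_{\Om_{2\de}} .
\]
The first term is the gradient of a function in $H^1_b(\Om)$ and is orthogonal to $F$. The second contributes at most $C\de\norm{1_{\Om_{2\de}}F}_+\norm{\nb u}_-$.
\end{proof}

Let $P$ be the orthogonal projection of $L^2(\Om)$ onto $Y^\perp=\Ls\cap L^2$.

\begin{lemma}[The Helmholtz projection]\label{lem:P}
There is $\theta>0$ with the following property. If $f\in L^2(\R^3)$ vanishes outside $\Om\cap B_{R_0}$ and $F=Pf$, then for $x\in\R^3$ and $0<r,\de\le1$,
\begin{align}
\norm{\langle \cdot\rangle^{(1+\beta)/2}F}_2+M_\de(F)&\le C\norm f_2,\label{p1}\\
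\norm F_{L^2(B(x,r))}&\le Cr^{1/2+\beta}\om(x)^{-1}\norm f_4,\label{p2}\\
M_\de(F)&\le C\de^\theta\norm f_{W^{1,4/3}(\R^3)} .\label{p3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: decay.} Fix $x_*\in\Om$ and $r_*$ with $\Om\cap B_{R_0}\subset B^\Om(x_*,r_*)$. Let $R$ be large and let $f'\in L^2(\Om)$ vanish in $B_R$. Then $f'-Pf'\in Y$ is orthogonal to $Y(B^\Om(x_*,R/2))$, and \eqref{decay} gives $\norm{Pf'}_{L^2(B_{R_0})}\le CR^{-1/2-\beta}\norm{f'}_2$. Since $P$ is self-adjoint,
\begin{equation}\label{tail}
\norm F_{L^2(|x|>R)}\le CR^{-1/2-\beta}\norm f_2 .
\end{equation}
This is trivial for bounded $R$. Summing over dyadic shells and using $M_\de(F)\le C\norm F_+$, we get \eqref{p1}.

\emph{Step 2: the Morrey bound.} It suffices to prove \eqref{p2} for the balls $U=B^\Om(x,r)$. Let $\Gamma=f-F\in Y$. If $|x|\ge2R_0$, we apply \eqref{decay} in $B^\Om(x,|x|/2)$ and then \eqref{tail}. This gives $\norm F_{L^2(U)}\le Cr^{1/2+\beta}|x|^{-1-2\beta}\norm f_2$, which is enough.

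Let $|x|<2R_0$. The projection of $\Gamma$ onto $Y(U)$ equals that of $1_Uf$, so its norm is at most $Cr^{3/4}\norm f_4$. Applying \eqref{decay} to the remaining part of $\Gamma$, we find
\[
\norm\Gamma_{L^2(B^\Om(x,r'))}\le C(r'/r)^{1/2+\beta_0}\norm\Gamma_{L^2(B^\Om(x,r))}+Cr^{3/4}\norm f_4,\qquad r'\le r\le1 .
\]
Since $\beta<\min(\beta_0,1/4)$, iteration with a small fixed ratio $r'/r$ gives \eqref{p2}.

\emph{Step 3: the boundary layer.} We use hole filling twice. The exponent $\theta>0$ may decrease from line to line. Let $m(\de)=\int_{\Om_\de}e^{-|x|}dx$. Each point of $\Om_{\de/2}$ is within $2A\de$ of a net point $x_i$. The corresponding balls $B(x_i,\de/4)$ are disjoint and lie in $\Om_{K\de}\setminus\Om_{\de/2}$. Hence $m(\de/2)\le C(m(K\de)-m(\de/2))$, that is, $m(\de/2)\le\frac C{C+1}m(K\de)$. Iteration gives $m(\de)\le C\de^\theta$. Since $W^{1,4/3}\subset L^{12/5}$, H\"older's inequality yields
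\begin{equation}\label{flayer}
\norm f_{L^2(\Om_\de)}\le C\de^\theta\norm f_{W^{1,4/3}} .
\end{equation}

Next we build a competitor for $\Gamma$, in the spirit of Jones's extension \cite{Jones}. For $q\in H^1_b(\Om)$ let $\bar q=\rho_{\ka\de}*q$ on $\{d>\ka\de\}$, and let $\tilde q=\chi q+\sum_i\bar q(x_i)\psi_i\in H^1_b(\Om)$. By \eqref{pou},
\[
\nb\tilde q=\chi\nb q+(q-\bar q)\nb\chi+\sum_i\big(\bar q(x_i)-\bar q(\hat x)\big)\nb\psi_i .
\]
We integrate $\nb\bar q$ along $\gamma_{i,x}$ and use \eqref{nbhd} to obtain
\[
\norm{\nb\tilde q}_{L^2(\Om_{2\de})}\le C\norm{\nb q}_{L^2(\Om_{K\de}\setminus\Om_{\ka\de})},\qquad \nb\tilde q=\nb q\ \text{ a.e.\ outside }\Om_{2\de}.
\]
The linear map $\nb q\mapsto\nb\tilde q$ thus extends to a map $\Gamma\mapsto\tilde\Gamma$ of $Y$ into itself with the same two properties. As $\Gamma=f-F$ is the point of $Y$ nearest to $f$, we have $\norm F_{L^2(\Om_{2\de})}\le\norm{f-\tilde\Gamma}_{L^2(\Om_{2\de})}$. For $e(\de)=\norm F_{L^2(\Om_\de)}^2$ this implies
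\[
e(\ka\de)\le C\big(e(K\de)-e(\ka\de)\big)+C\norm f_{L^2(\Om_{K\de})}^2 .
\]
Filling the hole and using \eqref{flayer}, we conclude that
\begin{equation}\label{Flayer}
\norm F_{L^2(\Om_\de)}\le C\de^\theta\norm f_{W^{1,4/3}} .
\end{equation}

\emph{Step 4: translations.} In $\Om$ we have $\div F=0$ and $\curl F=\curl f$. So for $r\le1$ the divergence and the curl of $\chi_rF$ have norm at most $Cr^{-1}\norm f_{W^{1,4/3}}$ in $L^2+L^{4/3}\subset H^{-3/4}(\R^3)$. Hence $\norm{\chi_rF}_{H^{1/4}}\le Cr^{-1}\norm f_{W^{1,4/3}}$. With \eqref{Flayer} this gives
\[
\norm{F(\cdot+y)-F}_2\le C\big(r^\theta+\de^{1/4}r^{-1}\big)\norm f_{W^{1,4/3}},\qquad |y|\le\de .
\]
The choice $r=\de^{1/8}$ proves \eqref{p3} without the weight. Interpolating by H\"older's inequality with \eqref{p1}, whose weight is a higher power of $\langle x\rangle$ than $\om^{1/2}$, we obtain \eqref{p3}.
\end{proof}

\section{A local energy estimate}\label{sec:energy}

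In this section $v$ is a solution of \eqref{aux} with $Sv=v$ and with the regularity stated in Theorem \ref{thm:aux}. We write $b=J_\e v$. No constant depends on $v$ or $\e$. For $T\le1$ and intervals $I\subset[0,T]$ let
\[
\cD(I)=\int_I\norm v_{1,-}^2dt,\qquad E=E(T)=\sup_{0\le t\le T}\norm{v(t)}_-^2+\cD([0,T]) .
\]
The invariance of $v$ gives
\begin{equation}\label{scale}
\begin{aligned}
\int_{B_{\la^k}}|v(t)|^2dx&=\la^k\int_{B_1}|v(\la^{-2k}t)|^2dx,\\
\int_0^T\!\!\int_{B_{\la^k}}|\nb v|^2dx\,dt&=\la^k\int_0^{\la^{-2k}T}\!\!\int_{B_1}|\nb v|^2dx\,dt .
\end{aligned}
\end{equation}
Since $\sum_{k\ge0}\la^{-k\beta/2}<\infty$, it follows that
\begin{equation}\label{close}
E(T)\le C\Big(\sup_{0\le t\le T}\int_{B_1}|v(t)|^2dx+\int_0^T\!\!\int_{B_1}|\nb v|^2dx\,dt\Big).
\end{equation}
Thus $E(T)$ is finite, and it is continuous in $T$ because $v-v_0\in C([0,1];L^2)$. For $t\le1$ we also have $\norm b_-\le C\norm v_-$ and $\norm b_{1,-}\le C\norm v_{1,-}$. Put $\sigma=\frac12\min(\theta,\beta)$.

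\begin{lemma}[Time increments]\label{lem:incr}
Let $I\subset[0,T]$ have length $h$, and let $I'$ be one of its halves. Then
\begin{equation}\label{i1}
\norm{v_{I'}-v_I}_{L^{4/3}(B_{R_0})}\le C(1+E)^{1/2}\cD(I)^{1/2}.
\end{equation}
If $f\in L^4\cap W^{1,4/3}(\R^3)$ vanishes outside $\Om\cap B_{R_0}$, then
\begin{equation}\label{i2}
|([v]_I,f)|\le Ch^\sigma\Big(\norm f_{W^{1,4/3}}\cD(I)^{1/2}+\norm f_4E^{\beta/2}\cD(I)^{1-\beta/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in L^4$ vanish outside $\Om\cap B_{R_0}$. Put $F=Pf$ and $\de=h^{1/2}$. We have $(\cT_kv(t),f)=(\cT_kv(t),F)$. Letting $k\to\infty$ and using \eqref{p1}, we get
\begin{equation}\label{fF}
(v(t),f)=(v(t),F).
\end{equation}

We claim that
\begin{equation}\label{tri}
\int|b||\nb v||F^\de|\,dx\le C\norm f_4\norm v_-^\beta\norm v_{1,-}^{2-\beta}.
\end{equation}
This follows from the classical trace inequality for Morrey weights, whose short proof we include. By \eqref{s1} and Minkowski's inequality, $F^\de$ also satisfies \eqref{p2}. Let $Q$ be a unit cube with center $x_Q$, and let $N_Q=\om(x_Q)^{-1}\norm f_4$. Let $b_j$ be obtained by averaging $b$ over the dyadic subcubes of $Q$ of side $2^{-j}$. Then $\norm{|F^\de|\,b_0}_{L^2(Q)}\le CN_Q\norm b_{L^2(Q)}$, and
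\begin{align*}
\norm{|F^\de|(b_{j+1}-b_j)}_{L^2(Q)}&\le CN_Q2^{j(1-\beta)}\norm{b_{j+1}-b_j}_{L^2(Q)}\\
&\le CN_Q2^{j(1-\beta)}\min\big(\norm b_{L^2(Q)},2^{-j}\norm b_{H^1(Q)}\big).
\end{align*}
Summing in $j$ gives $\norm{|F^\de|\,b}_{L^2(Q)}\le CN_Q\norm b_{L^2(Q)}^\beta\norm b_{H^1(Q)}^{1-\beta}$. We multiply by $\norm{\nb v}_{L^2(Q)}$ and sum over a tiling of $\R^3$ by H\"older's inequality. This proves \eqref{tri}.

Next, for $s,t\in I$,
\begin{equation}\label{testF}
(v(t)-v(s),F^\de)=-\int_s^t\big[(\nb v,\nb F^\de)+(b\cdot\nb v,F^\de)\big]\,dt' .
\end{equation}
To see this, test \eqref{aux} with $\cT_kF^\de=\eta(g^{-k}x)F^\de-z_k\in X$. By \eqref{zk} and \eqref{s2}, these fields and their gradients converge to $F^\de$ and $\nb F^\de$ in $\norm\cdot_+$, which handles the linear terms. In the nonlinear term, \eqref{tri} allows dominated convergence for $\eta(g^{-k}x)F^\de$. For the remainder, with $R=\la^k$,
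\[
|(b\cdot\nb v,z_k)|\le CR^{1+\beta/2}\norm v_{1,-}^2\norm{z_k}_6\le CR^{-1/2+\beta/4}\norm v_{1,-}^2\norm{F^\de}_+ ,
\]
which tends to zero in $L^1(I)$.

Combining \eqref{fF}--\eqref{testF} with \eqref{s2} and \eqref{s3}, we find for almost all $s,t\in I$
\begin{align*}
|(v(t)-v(s),f)|\le{}&CM_\de(F)\Big(\de\norm{\nb v(t)}_-+\de\norm{\nb v(s)}_-+\de^{-1}h^{1/2}\cD(I)^{1/2}\Big)\\
&+C\norm f_4(hE)^{\beta/2}\cD(I)^{1-\beta/2}.
\end{align*}
Average over $t\in I'$ and $s\in I$. Since $\de=h^{1/2}$, the result is
\begin{equation}\label{avg}
|(v_{I'}-v_I,f)|\le CM_{\sqrt h}(F)\,\cD(I)^{1/2}+C\norm f_4(hE)^{\beta/2}\cD(I)^{1-\beta/2}.
\end{equation}
Now \eqref{i1} follows by duality from \eqref{p1} and $\cD(I)\le E$. For \eqref{i2}, halve $I$ repeatedly toward either endpoint, and apply \eqref{avg} and \eqref{p3} at each step. The bounds form a geometric series, and the averages converge in $L^2(B_{R_0})$ to the value of $v$ at that endpoint.
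\end{proof}

For $\varphi\in C_0^\infty(B_2)$ and $u\in\Ls$ let $Zu=\cB_2(u\cdot\nb\varphi)$. Then
\begin{equation}\label{Z}
\norm{Zu}_{W^{1,p}}\le C\norm u_{L^p(B_2)},\qquad 1<p\le2 .
\end{equation}
For $[s,t]\subset[0,T]$ consider the Riemann sums
\[
\Sigma_j=\sum_{I\in\cP_j([s,t])}([v]_I,Zv_I).
\]

\begin{lemma}[Convergence of the Riemann sums]\label{lem:young}
For all $j\ge0$,
\[
|\Sigma_0|+2^{j\sigma}|\Sigma_{j+1}-\Sigma_j|\le C(t-s)^\sigma(1+E)^2 .
\]
\end{lemma}

\begin{proof}
The bound for $\Sigma_0$ follows from \eqref{i2}, because $\norm{Zv_{[s,t]}}_{H^1}\le CE^{1/2}$. Next,
\[
\Sigma_{j+1}-\Sigma_j=\sum_{I\in\cP_j([s,t])}\ \sum_{I'\text{ half of }I}\big([v]_{I'},Z(v_{I'}-v_I)\big).
\]
Let $w=v_{I'}-v_I$. By \eqref{Z} and \eqref{i1}, $\norm{Zw}_{W^{1,4/3}}\le C(1+E)^{1/2}\cD(I)^{1/2}$. Since $W^{1,12/7}\subset L^4$,
\[
\norm{Zw}_4\le C\norm w_{L^{12/7}(B_2)}\le C\norm w_{L^{4/3}(B_2)}^{1/3}\norm w_{L^2(B_2)}^{2/3}\le C(1+E)^{1/2}\cD(I)^{1/6}.
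\]
Insert these bounds in \eqref{i2}. As $\beta/2<1/6$ and $\cD(I)\le E$, we get
\[
|([v]_{I'},Zw)|\le C|I|^\sigma(1+E)\,\cD(I).
\]
The lemma follows because $\sum_I\cD(I)\le E$.
\end{proof}

\begin{lemma}[A priori bound]\label{lem:apriori}
Suppose $\norm{v_0}_{L^2(B_2)}\le M$. There are $T_*\in(0,1]$ and $C_*$, depending only on $M$, $\Om$ and $g$, such that $E(T_*)\le C_*$ and
\begin{equation}\label{initial}
\int\eta|v(t)|^2dx\le\int\eta|v_0|^2dx+C_*t^\sigma,\qquad 0\le t\le T_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<t\le T$. Since $\pd_tv\in L^2(s,t;L^2)$, we have $\Sigma_j\to\int_s^t(\pd_tv,Zv)\,dt'$. Testing \eqref{aux} with $\varphi v-Zv\in X$ therefore gives
\begin{equation}\label{identity}
\begin{split}
\int\varphi|v(t)|^2+2\int_s^t\!\!\int\varphi|\nb v|^2={}&\int\varphi|v(s)|^2+\int_s^t\!\!\int|v|^2(\Delta\varphi+b\cdot\nb\varphi)\\
&+2\int_s^t\big[(\nb v,\nb Zv)+(b\cdot\nb v,Zv)\big]+2\lim_{j\to\infty}\Sigma_j .
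\end{split}
\end{equation}
This also holds for $s=0$, because each $\Sigma_j$ is continuous in $s$ and the convergence in $j$ is uniform by Lemma \ref{lem:young}.

By \eqref{Z} and the Gagliardo-Nirenberg inequality, the two time integrands on the right are bounded by
\[
C\norm v_-\norm v_{1,-}+C\norm v_-^{3/2}\norm v_{1,-}^{3/2}.
\]
Their integrals are thus at most $C(t^{1/2}E+t^{1/4}E^{3/2})$. Taking $\varphi=\eta$ and $s=0$, and using Lemma \ref{lem:young}, we obtain
\begin{equation}\label{loc}
\int\eta|v(t)|^2+2\int_0^t\!\!\int\eta|\nb v|^2\le\int\eta|v_0|^2+Ct^\sigma(1+E(t))^2 .
\end{equation}
By \eqref{close}, $E(T)\le C_1M^2+C_1T^\sigma(1+E(T))^2$ for $0\le T\le1$. Let $N=C_1M^2+1$, and choose $T_*\le1$ with $C_1T_*^\sigma(1+N)^2<1$. Then $E(0)<N$, and $E$ cannot take the value $N$ on $[0,T_*]$. By continuity $E(T_*)<N$, and \eqref{initial} follows from \eqref{loc}.
\end{proof}

\section{Invariant solutions to the Navier-Stokes equations}\label{sec:proof}

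We first state the local energy inequality. Let $v$ be a weak solution. For $D$ as in Lemma \ref{lem:john}, the left side of \eqref{weak} is a bounded functional of $\xi\in H^1_0(D)$ that vanishes on divergence free fields. It takes the same value at $\xi$ and at $\cB\div\xi$, so it equals $(\Pi(t),\div\xi)$ for some $\Pi(t)\in L^2(D)$. Exhausting $\Om$, we obtain $\Pi(t)\in L^2_\loc(\overline\Om)$, unique up to a constant, and the pressure is $\pi=\pd_t\Pi$.

The assertion in Theorem \ref{main} is that, for $0\le\varphi\in C_0^\infty(\R^3)$, for $s=0$ and almost every $s>0$, and for all $t>s$, the limit below exists and
\begin{equation}\label{LEI}
\begin{split}
\int\varphi|v(t)|^2+2\int_s^t\!\!\int\varphi|\nb v|^2\le{}&\int\varphi|v(s)|^2+\int_s^t\!\!\int|v|^2(\Delta\varphi+v\cdot\nb\varphi)\\
&+2\lim_{j\to\infty}\sum_{I\in\cP_j([s,t])}([\Pi]_I,v_I\cdot\nb\varphi).
\end{split}
\end{equation}
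If $\pi$ is in $L^{3/2}$ on $\operatorname{supp}\varphi\times(s,t)$, the last term is the usual $2\iint\pi\,v\cdot\nb\varphi$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the group.} Since $O(3)$ is compact, $\{|h|:h\in G\}$ is a closed subgroup of $(0,\infty)$. If it is cyclic, choose $g$ so that $|g|$ generates it, and let $g_m=g$ for all $m$. Otherwise it is all of $(0,\infty)$, and we choose $g_m\in G$ with $|g_m|=\la^{2^{-m}}$. In both cases the groups $G_{g_m}$ increase and contain $g$. Their union is dense in $G$. Indeed, given $h\in G$, take $h_m\in G_{g_m}$ with $|h_m|\to|h|$. A subsequence converges to some $h'\in G$, and $h'^{-1}h\in G_0$. So $h_mh'^{-1}h\in G_{g_m}$ converges to $h$.

\emph{Step 2: the data.} Fix $m$ and write $S'=S_{g_m}$. The field $a=\cT v_0-S'\cT v_0$ belongs to $\Ls$ and is supported in a compact subset of $\R^3\setminus\{0\}$. By telescoping, $v_0=\sum_{k\in\ZZ}S'^ka$. For small $\de$, the fields $a^\de$ of Lemma \ref{lem:smooth} belong to $C_0^\infty(\Om\setminus\{0\})$ and are supported in a fixed annulus. They converge to $a$ in $L^2$, by \eqref{s2}. On a given ball only indices $k\ge k_0$ contribute to the sum, and $S'$ is a strict contraction of $L^2$. Hence $\sum_kS'^ka^\de\to v_0$ in $L^2_\loc(\R^3)$.

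Averaging over $G_0$ with respect to Haar measure commutes with $S'$, fixes $v_0$ and does not increase the norm of $L^2(B_R)$. So we may replace $a^\de$ by its average. This gives data $v_0^m$ to which Theorem \ref{thm:aux} applies with $g_m$ in place of $g$, and such that $\norm{v_0^m-v_0}_{L^2(B_m)}\le1/m$. Let $v^m$ be the resulting solution with $\e=1/m$, and let $b^m=J_{1/m}v^m$.

\emph{Step 3: the limit.} Every $v^m$ satisfies $Sv^m=v^m$, so Section \ref{sec:energy} applies with constants independent of $m$. By Lemma \ref{lem:apriori} and \eqref{scale}, $v^m$ is bounded in $L^\infty(0,T;L^2(B_R))\cap L^2(0,T;H^1(B_R))$ for all $R$ and $T$. By \eqref{i2} and scaling, the functions $(v^m(t),f)$ are equicontinuous on $[0,T]$ for each $f\in C_0^\infty(\Om)$. The Arzel\`a-Ascoli theorem and the compactness of $H^1(B_R)\subset L^2(B_R)$ give a subsequence and a field $v$ such that, for all $R$ and $T$,
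\begin{align*}
&v^m(t)\to v(t)\ \text{ weakly in }L^2(B_R),\text{ uniformly for }t\in[0,T],\\
&v^m\to v\ \text{ weakly in }L^2(0,T;H^1(B_R)),\\
&v^m,\,b^m\to v\ \text{ strongly in }L^4(0,T;L^2(B_R))\cap L^3(B_R\times(0,T)).
\end{align*}
It follows that $b^m\cdot\nb v^m\to v\cdot\nb v$ weakly in $L^{4/3}(0,T;L^{6/5}(B_R))$, so $v$ satisfies \eqref{weak}. The boundary condition and \eqref{initial} pass to the limit as well. Weak continuity and \eqref{initial} give $v(t)\to v_0$ in $L^2(B_1)$, and by scaling in every $L^2(B_R)$. Thus $v$ is a weak solution. It is invariant under each $G_{g_m}$, and hence under $G$ by density.

\emph{Step 4: the local energy inequality.} By scaling we may assume $\varphi\in C_0^\infty(B_2)$ and $t\le T_*$. Along a further subsequence, $v^m(s)\to v(s)$ in $L^2_\loc$ for $s=0$ and for almost every $s$. For such $s$ we pass to the limit in \eqref{identity}. The left side is lower semicontinuous. The integrals on the right converge, since $Zv^m\to Zv$ in $L^4(0,T_*;H^1)$. For fixed $j$ we have $\Sigma_j(v^m)\to\Sigma_j(v)$, and Lemma \ref{lem:young} shows that the convergence in $j$ is uniform in $m$. So $\lim_j\Sigma_j(v)$ exists, and $v$ satisfies \eqref{identity} with $b=v$ and with $\le$ in place of equality. By the definition of $\Pi$,
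\[
([\Pi]_I,v_I\cdot\nb\varphi)=([v]_I,Zv_I)+\int_I\big[(\nb v,\nb Zv_I)+(v\cdot\nb v,Zv_I)\big]\,dt' .
\]
Sum over $I\in\cP_j([s,t])$. The step functions with values $Zv_I$ converge to $Zv$ in $L^4(s,t;H^1)$ as $j\to\infty$, and \eqref{LEI} follows.
\end{proof}

\section{Appendix: A cone without invariant solutions}

The cone will contain a sequence of pairs of chambers. In each pair the datum flows inward in one chamber and outward in the other, so fluid has to cross between them at every radius. A very fine grating stops this crossing almost at once, and the only other route passes through two narrow gaps.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $x=re$ with $e\in S^2$. Near a point of the equator we use the longitude $y_1$ and the height $y_2$ as coordinates. The area element is then $dy$, and the surface divergence is the Euclidean one.

\emph{The datum.} Take open coordinate squares $Q_N$ whose doubles $2Q_N$ have disjoint closures and converge to a point $p$ lying in none of these closures. Let $V_N$ be the closed middle vertical third of $Q_N$. Let $q_N^0$ be $-1$ on the left third, $1$ on the right third, the affine interpolation in $y_1$ on $V_N$, and $0$ outside $Q_N$. Choose $0\le U_N\in C_0^\infty(Q_N)$, positive at the center and independent of $y_1$ in $V_N$. Take these functions so small that $U=\sum U_N$ is smooth and has $C^1$ norm as small as desired. Put
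\[
u_0=U\pd_{y_1},\qquad f_0=-\div u_0,\qquad v_0(re)=r^{-1}\big(f_0(e)e+u_0(e)\big).
\]
Then $v_0$ is SS and divergence free, $f_0=0$ on $V_N$, and
\[
c_N:=\int f_0q^0_N\,dy=\int_{V_N}U\pd_{y_1}q^0_N\,dy>0 .
\]

\emph{The cone.} Let $\e_N=c_N/N$. For each $N$ we make three choices, in this order.
\begin{enumerate}
\item Points have zero capacity in two dimensions. So there is a Lipschitz function $0\le\chi_N\le1$ with $\norm{\chi_N}_{H^1}\le\e_N$ that equals $1$ near the midpoints of the two vertical sides of $Q_N$, and is supported in two small discs away from $V_N$. Let $K_N'=\pd Q_N\setminus\operatorname{int}\{\chi_N=1\}$ and $q_N=(1-\chi_N)q_N^0$.
\item The open set $O_N=2Q_N\setminus(K_N'\cup V_N)$ is connected, and $q_N^0$ has mean zero on it. So there is a tangent field $\xi_N\in C_0^\infty(O_N)$ with $\norm{\div\xi_N-1_{O_N}q_N^0}_{L^2}\le\e_N$.
\item We choose a large number $L_N\ge1$ and then a large integer $n_N$, as specified at the end. Let $K_N$ be the union of $K_N'$ and $n_N$ equally spaced closed horizontal segments spanning $V_N$.
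\end{enumerate}
The set $\mathcal O=S^2\setminus(\{p\}\cup\bigcup K_N)$ is open and connected, and $q_N\in H^1(\mathcal O)$. Let $\Om$ be the cone over $\mathcal O$.

We check that $v_0\in\Ls(\Om)$. Keep finitely many of the $U_N$, and multiply them by cut-offs in $y_2$ that vanish near the segments. This approximates $(f_0,u_0)$ in $L^2(S^2)$ by smooth pairs $(f,u)$ with $f=-\div u$ and compact support in $\mathcal O$. For $\psi\in C_0^\infty(0,\infty)$, the field $r^{-1}(\psi fe+(r\psi)'u)$ is divergence free and belongs to $C_0^\infty(\Om)$. Letting $\{\psi=1\}$ exhaust $(0,\infty)$ with $|\psi|+|r\psi'|\le C$, we see that $v_0$ is an $L^2_\loc$ limit of such fields.

\emph{The contradiction.} Suppose $v$ is a weak solution with data $v_0$ that is invariant under a scaling group. Below, $C_v$ may depend on $v$ but not on $N$, while $C_N$ depends only on $Q_N$, $q_N$ and $\xi_N$. By \eqref{scale},
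\begin{equation}\label{growth}
\sup_{t\le1}\int_{B_R}|v|^2dx+\int_0^1\!\!\int_{B_R}|\nb v|^2dx\,dt\le C_vR,\qquad R\ge1 .
\end{equation}
Fix $\zeta\in C_0^\infty(0,1)$ with $\int\zeta=1$. Write $L=L_N$, $\zeta_0(r)=\zeta(L^{-1}\log r)$ and $\zeta_1(r)=\zeta'(L^{-1}\log r)$. For $i=0,1$ define
\[
\bar v_i(e)=\frac1L\int_0^1\!\!\int_0^\infty\zeta_i(r)\,v(re,t)\,dr\,dt=\bar f_i(e)e+\bar u_i(e),\qquad \bar u_i\perp e .
\]
The same averages of $v_0$ are $f_0e+u_0$ and $0$. Summing \eqref{growth} over the dyadic shells in $1<r<\exp L$ gives $\norm{\bar v_i}_{L^2(S^2)}\le C_v$ and $\norm{\bar v_0}_{H^1(S^2)}\le C_v\exp L$. Since $\bar v_0\in H^1_0(\mathcal O)$, the Poincar\'e inequality between adjacent segments yields
\begin{equation}\label{c1}
\norm{\bar v_0}_{L^2(V_N)}\le C_v\,n_N^{-1}\exp L .
\end{equation}

The field $v(t)\in\Ls$ is orthogonal to $\nb(r^{-1}\zeta_0q_N)$. Hence
\[
\int_{\mathcal O}\bar f_0q_N=\int_{\mathcal O}\bar u_0\cdot\nb q_N+\frac1L\int_{\mathcal O}\bar f_1q_N .
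\]
Put $\de_N=\e_N+C_N(L^{-1}+n_N^{-1}\exp L)$. Outside $V_N$ we have $|\nb q_N|\le|\nb\chi_N|$, so the last identity and \eqref{c1} give $|\int\bar f_0q_N|\le C_v\de_N$. Also $\norm{\div\xi_N-q_N}_{L^2(S^2\setminus V_N)}\le2\e_N$. Using \eqref{c1} once more, we get
\begin{equation}\label{c2}
\Big|\int\bar f_0\div\xi_N\Big|\le C_v\de_N .
\end{equation}

On the other hand, the field
\[
\Xi=\frac1{Lr^2}\Big(\zeta_0(\div\xi_N)\,e-\frac1L\zeta_1\xi_N\Big)
\]
is divergence free and belongs to $C_0^\infty(\Om)$. It vanishes for $r\le1$, and $|\nb\Xi|\le C_NL^{-1}r^{-3}$. By \eqref{weak} and \eqref{growth}, for $t\le1$,
\[
|(v(t)-v_0,\Xi)|\le\int_0^1\!\!\int(|\nb v|+|v|^2)|\nb\Xi|\,dx\,ds\le C_vC_N/L .
\]
The average of $(v(t)-v_0,\Xi)$ over $0<t<1$ equals $\int(\bar f_0-f_0)\div\xi_N-L^{-1}\int\bar u_1\cdot\xi_N$. With \eqref{c2} this gives $|\int f_0\div\xi_N|\le C_v\de_N$. Since $f_0=0$ on $V_N$, the choice of $\xi_N$ now implies $c_N\le C_v\de_N$.

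The constants $C_N$ do not depend on $v$, $L_N$ or $n_N$. In the third choice above we therefore take $L_N$, and then $n_N$, so large that $\de_N\le2\e_N$. Then $1\le2C_v/N$ for every $N$, which is impossible.
\end{proof}

The cone just constructed has arbitrarily narrow necks. A condition that excludes them, and is weaker than inner uniformity, is the John condition \eqref{carrot}. Under it alone we cannot prove Lemmas \ref{lem:smooth} and \ref{lem:P}.

\begin{problem}
Does Theorem \ref{main} hold in every invariant domain in which each point is the start of arbitrarily long curves satisfying \eqref{carrot}?
\end{problem}

\end{document}
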